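\documentclass[preprint,amsmath,amssymb,aps,prd,nofootinbib]{revtex4}
\begin{document}

\title{Regeneration of Sterile Neutrinos in the Earth\\ and the Solar Neutrino Tension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Solar data prefer a smaller $\Delta m^2_{21}$ than reactor data because the $^8$B spectrum is flatter, and the day-night asymmetry larger, than expected. Pseudo-Dirac oscillations of $\nu_2$ with a splitting near $10^{-11}\,{\rm eV}^2$ are known to flatten the spectrum. We show that in their usual generation-diagonal form they lower the asymmetry, and that a small off-diagonal active-sterile mixing can raise it. The Earth then rotates the nearly degenerate pair at a rate that is not suppressed by $2EV/\Delta m^2_{21}$, and turns part of the sterile flux made on the way from the Sun back into active neutrinos. We derive the day and night probabilities in closed form. The new term is linear in the off-diagonal mixing, to which reactor oscillations in vacuum are blind. At the reactor value of $\Delta m^2_{21}$, an angle of $0.01$ raises the elastic-scattering asymmetry at 10 MeV from $1.9\%$ to $2.7\%$, while the daytime survival probability can follow that of the solar best fit. A sum rule, valid for any number of nearly degenerate sterile states, predicts an accompanying asymmetry in the neutral-current rate. No global fit is attempted.
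\end{abstract}

\maketitle

\section{Introduction}
The three-flavor framework describes solar neutrinos through the Mikheyev-Smirnov-Wolfenstein (MSW) effect~\cite{W,MS} and reactor antineutrinos through nearly vacuum oscillations, with the same $\Delta m^2_{21}$. The global fit, now dominated by JUNO, gives $\Delta m^2_{21}=(7.45\pm0.07)\times10^{-5}\,{\rm eV}^2$~\cite{nufit}. Solar data alone give $6.10^{+0.95}_{-0.81}\times10^{-5}\,{\rm eV}^2$~\cite{SK}. This ``solar neutrino tension'' has two sources~\cite{nufit}: (i) the low-energy upturn of the $^8$B spectrum is not clearly seen, and (ii) the night excess at Super-Kamiokande (SK), $(2.9\pm0.9)\%$~\cite{SK}, is larger than predicted. Its significance is modest, below $2\sigma$ in Ref.~\cite{nufit} and about $2.3\sigma$ in Ref.~\cite{glob}.

Light sterile neutrinos offer an explanation of (i). Ahn~\cite{Ahn} proposed that $\nu_2$ oscillates into a pseudo-Dirac partner between the Sun and the Earth, with a splitting $\Delta m^2_2\sim10^{-11}\,{\rm eV}^2$. Such a solution also appears in the earlier work of de Gouv\^ea, Huang and Jenkins~\cite{GHJ}. Ansarifard and Farzan~\cite{AF} located it at $1.5\times10^{-11}\,{\rm eV}^2$ with newer data, and further tests of pseudo-Dirac splittings are studied in Refs.~\cite{FPT,Leone}. Non-maximal mixing of $\nu_2$ with a sterile state was explored in Ref.~\cite{CMSV}, and resonant conversion in the Sun in Refs.~\cite{HS,Chen}. Feature (ii) is usually addressed with new interactions~\cite{FLP,MaSm}. Earth effects on sterile neutrinos have been computed for much larger splittings~\cite{LLG,LLW,ISW}.

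Our aim is to obtain both (i) and (ii) from the Lagrangian of Ref.~\cite{Ahn}, with no new interaction. We remove two assumptions of that work: that each sterile state mixes with only one generation, and that matter does not act between active and sterile states. Off-diagonal mixings of nearly Dirac neutrinos were introduced in Refs.~\cite{GHJ,AFH,ADHTT}, and Ref.~\cite{GHJ} observed that they drop out of the vacuum survival probability at first order. It has also long been known that matter can induce energy-independent transitions between degenerate neutrinos~\cite{W,Valle}, and that mixing with singlets makes the neutral-current potential non-diagonal~\cite{BK}. The new element, to our knowledge, is the interference of such a transition in the Earth with the Sun-Earth oscillation. It makes the day-night asymmetry depend on the off-diagonal mixing at first order.

Section II sets up the masses and mixings, and section III treats oscillations in vacuum. In section IV we derive the matter effects in the Sun (IV-A) and in the Earth (IV-B), and apply them to the tension (IV-C). Section V concludes.

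\section{Masses and Mixings}
We add gauge singlets $S_i$ to the three active neutrinos and allow the general symmetric mass matrix
\begin{equation}
{\cal M}_\nu=\begin{pmatrix}M_L&M_D^T\\ M_D&M_S\end{pmatrix}.
\end{equation}
Let $|e\rangle$ be the electron-neutrino state and $Q$ the projector on the sterile states, so that $Q|e\rangle=0$. Up to a multiple of the identity, the Hamiltonian in neutral matter is
\begin{equation}
H=\frac{{\cal M}_\nu^\dagger{\cal M}_\nu}{2E}+V\,W,\qquad W=|e\rangle\langle e|+r\,Q,
\label{H}
\end{equation}
where $V=\sqrt2G_FN_e$ and $r=N_n/2N_e$. We assume that the eigenstates fall into three nearly degenerate groups with orthogonal projectors $\Pi_k$:
\begin{equation}
{\cal M}_\nu^\dagger{\cal M}_\nu=\sum_{k=1}^3m_k^2\,\Pi_k+\delta,\qquad[\delta,\Pi_k]=0,\qquad\|\delta\|\lesssim10^{-10}\,{\rm eV}^2 .
\label{groups}
\end{equation}
The vectors $u_k=\Pi_k|e\rangle$ have squared norms $p_k$, which define the usual angles through
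\begin{equation}
p_1=\cos^2\theta_{13}\cos^2\theta_{12},\qquad p_2=\cos^2\theta_{13}\sin^2\theta_{12},\qquad p_3=\sin^2\theta_{13}.
\end{equation}
We call the mixing \emph{diagonal} if $[Q,\Pi_k]=0$ for all $k$. The pairs of Refs.~\cite{Ahn,AF} are of this kind, whatever the mixing angle inside each pair.

The simplest non-diagonal case has one more angle. Let $\nu_{1,2,3}$ be orthonormal active fields with $\nu_e=\sum_kU_{ek}\nu_k$ and $U_{ek}>0$. In two-component notation, take
\begin{gather}
-{\cal L}=m_1\,n_1S_1+m_3\,\nu_3S_3+\frac12\begin{pmatrix}\nu_2&s\end{pmatrix}\mu\begin{pmatrix}\nu_2\\ s\end{pmatrix}+{\rm h.c.},\label{lag}\\
n_1=\cos\alpha\;\nu_1-\sin\alpha\;S_2,\qquad s=\sin\alpha\;\nu_1+\cos\alpha\;S_2,\nonumber
\end{gather}
where $\mu$ is a symmetric $2\times2$ matrix with both singular values close to $m_2$. If $\mu$ is mostly off-diagonal, $(\nu_2,s)$ is an ordinary pseudo-Dirac pair. The angle $\alpha$ then amounts to the Majorana terms $\sin\alpha\,(m_2\nu_1\nu_2-m_1S_1S_2)$, which do not split the pair. The states $S_1$ and $S_3$ are eigenvectors of Eq.~(\ref{H}) at every density, so we drop them.

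Write $|1\rangle=|n_1\rangle$ and $|3\rangle=|\nu_3\rangle$. In the second group choose $|+\rangle=u_2/\sqrt{p_2}$ and the orthogonal state $|-\rangle$, and set $|s\rangle=\sin\xi\,|+\rangle+\cos\xi\,|-\rangle$. Then
\begin{equation}
|e\rangle=\sqrt{p_1}\,|1\rangle+\sqrt{p_2}\,|+\rangle+\sqrt{p_3}\,|3\rangle,\qquad
|S_2\rangle=\cos\alpha\,|s\rangle-\sin\alpha\,|1\rangle ,
\label{states}
\end{equation}
and $\langle e|S_2\rangle=0$ gives
\begin{equation}
\tan\alpha=\tan\theta_{12}\,\sin\xi .
\end{equation}
We use $\xi$ as the new parameter. The diagonal case is $\xi=0$. With Pauli matrices in the basis $|\pm\rangle$,
\begin{equation}
\delta=\tfrac12\Delta m^2_2\;{\bf h}\cdot\boldsymbol\sigma,\qquad
{\bf h}=(\sin2\vartheta\cos\zeta,\ \sin2\vartheta\sin\zeta,\ \cos2\vartheta).
\end{equation}
Every such $\delta$ can be realized, since a positive matrix $Yd^2Y^\dagger$, with $Y$ unitary and $d$ diagonal, equals $\mu^\dagger\mu$ for the symmetric matrix $\mu=Y^*dY^\dagger$. The ordinary pseudo-Dirac pair has $\vartheta=\pi/4+O(\xi)$.

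\section{Neutrino oscillations in vacuum}
\subsection{Reactor neutrinos at KamLAND and JUNO}
By Eq.~(\ref{groups}), the electron survival amplitude is
\begin{equation}
{\cal A}_{ee}=\sum_ke^{-im_k^2L/2E}\;u_k^\dagger\,e^{-i\delta L/2E}\,u_k .
\end{equation}
It does not depend on $\xi$. It differs from the three-flavor amplitude $\sum_kp_ke^{-im_k^2L/2E}$ by at most $\Delta m^2_2L/4E$. This is below $3\times10^{-5}$ for $\Delta m^2_2\le4\times10^{-11}\,{\rm eV}^2$, $L\le10^3$ km and $E\ge1.8$ MeV. Reactors therefore measure $\Delta m^2_{21}$ and $\theta_{12}$ as usual.

Matter does not change this at first order. When $\delta$ is negligible, the reflection $|-\rangle\to-|-\rangle$ maps the Hamiltonian and the active flavor states at $\xi$ to those at $-\xi$. All probabilities between active flavors on terrestrial baselines are thus even in $\xi$, and their corrections begin at order $\xi^2$.

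\subsection{From the Sun to the Earth}
Over the distance $L_{es}=1.496\times10^8$ km, $\delta$ is no longer negligible. Describe a state of the second group by its Bloch vector, $\rho_2=(1+{\bf b}\cdot\boldsymbol\sigma)/2$. If it leaves the Sun with ${\bf b}_\odot$, the operator $\exp(-i\chi\,{\bf h}\cdot\boldsymbol\sigma)$ brings it to
\begin{equation}
{\bf b}={\bf b}_\odot\cos2\chi+({\bf h}\times{\bf b}_\odot)\sin2\chi+{\bf h}\,({\bf h}\cdot{\bf b}_\odot)(1-\cos2\chi),
\label{b}
\end{equation}
where
\begin{equation}
\chi=\frac{\Delta m^2_2L_{es}}{4E}=1.895\;\frac{\Delta m^2_2}{10^{-11}\,{\rm eV}^2}\;\frac{\rm MeV}{E}.
\end{equation}
Its probability to be detected as $\nu_e$ by day is $p_2D$, with $D=(1+b_z)/2$. The components $b_x$ and $b_y$ measure the coherence between $|+\rangle$ and $|-\rangle$. They are of order $\sqrt{1-D}$, and so much larger than a small loss $1-D$.

\section{Solar neutrino tension and its solution}
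\subsection{Solar matter effects}
We first check that the sterile level crosses no active level in the Sun. Set $\xi=0$, neglect $\delta$, decouple the distant state $\nu_3$, and measure energies from $m_2^2/2E$. The sterile level is at $rV$. The upper active level is at least the diagonal element $\langle+|H|+\rangle=p_2V$. The lower one is at most the energy of the active 1-2 combination orthogonal to $\nu_e$, which is $-\Delta m^2_{21}\sin^2\theta_{12}/2E$. In the Sun $r<0.25$~\cite{BSB}, while $p_2\simeq0.30$. Hence the sterile level lies strictly between the two.

For small $\xi$ we may therefore use the adiabatic approximation.\footnote{The smallest gap is at least $(p_2-r)V$. Its inverse is about $10^3$ km or less in the core, where the composition varies over several $10^4$ km. Adiabaticity weakens toward the convective zone. Beyond $0.3R_\odot$, however, $r$ only falls from about $0.09$ to $0.075$, which changes the angle in Eq.~(\ref{bsun}) by about $0.1\,\xi$. An error of this size in ${\bf b}_\odot$ affects the night-day difference at the level of $\xi^2$. Neglecting $\delta$ inside the Sun changes amplitudes by no more than about $\chi R_\odot/L_{es}=0.005\chi$.} After averaging over the production region, the three groups leave the Sun incoherently with the MSW weights
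\begin{equation}
w_{1,2}=\tfrac12\cos^2\theta_{13}\,(1\pm\cos2\theta^m_{12}),\qquad w_3=p_3,
\label{w}
\end{equation}
where
\begin{equation}
\cos2\theta^m_{12}=\frac{\cos2\theta_{12}-\beta}{\sqrt{(\cos2\theta_{12}-\beta)^2+\sin^22\theta_{12}}},\qquad
\beta=\frac{2EV_0\cos^2\theta_{13}}{\Delta m^2_{21}},
\end{equation}
and $V_0$ is the potential at production. By the reflection of section III-A, corrections to these weights are of order $\xi^2$, as is the weight of the mostly sterile level. We drop them. Their effect on the night-day difference is smaller still, by a factor of order $\xi$ or $2EV/\Delta m^2_{21}$.

At low density the Hamiltonian inside the second group is $VK$. From Eq.~(\ref{states}), with $\bar r=r\cos^2\alpha$,
\begin{equation}
K=\Pi_2W\Pi_2=p_2|+\rangle\langle+|+\bar r\,|s\rangle\langle s|
=\frac{p_2+\bar r}{2}+\frac{\bar r\sin2\xi}{2}\,\sigma_x+\frac{p_2-\bar r\cos2\xi}{2}\,\sigma_z .
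\label{K}
\end{equation}
In the convective zone $r$ is constant, $r_\odot\simeq0.075$, so the eigenstates of $K$ are preserved however fast $V$ falls. The neutrino leaves in the upper one:
\begin{equation}
{\bf b}_\odot=(\sin2\varphi_\odot,\,0,\,\cos2\varphi_\odot),\qquad
\tan2\varphi_\odot=\frac{\bar r_\odot\sin2\xi}{p_2-\bar r_\odot\cos2\xi}.
\label{bsun}
\end{equation}
The Bloch vector of $|s\rangle$ is ${\bf s}=(\sin2\xi,0,-\cos2\xi)$. The daytime electron and sterile probabilities are then
\begin{equation}
P^D_{ee}=w_1p_1+w_2p_2D+w_3p_3,\qquad
P^D_{es}=w_1\sin^2\alpha+\tfrac12w_2\cos^2\alpha\,(1+{\bf b}\cdot{\bf s}).
\label{day}
\end{equation}
For $\xi=0$ and $\vartheta=\pi/4$ one has $D=\cos^2\chi$, which is the $\nu_2$ factor of Refs.~\cite{Ahn,GHJ,AF}.

\subsection{Earth matter effects}
\subsubsection{Evolution inside the groups}
Here we allow any number of sterile states and any density profile. Across the Earth the phase due to $\delta$ is below $10^{-4}\chi$ and is neglected. Define
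\begin{equation}
\tau=\int V\,dx,\qquad \epsilon=\max\frac{2EV}{\Delta m^2_{21}},
\end{equation}
both along the path. At 10 MeV in the mantle $\epsilon<0.06$, whereas $\tau$ reaches about 10. We thus expand in $\epsilon$ but not in $\tau$.

Let $\lambda_k=m_k^2/2E$, $H_0=\sum_k\lambda_k\Pi_k$ and $W_d=\sum_k\Pi_kW\Pi_k$. Let ${\cal U}$ and ${\cal U}_d$ be the evolution operators of $H_0+VW$ and $H_0+VW_d$. We compare them by the integration by parts familiar from the adiabatic theorem~\cite{Kato}. The matrix
\begin{equation}
X(x)=V\sum_{j\ne k}\frac{\Pi_jW\Pi_k}{\lambda_j-\lambda_k}
\end{equation}
is of order $\epsilon$, vanishes outside the Earth, and obeys $[H_0,X]=V(W-W_d)$. Using this commutator,
\begin{equation}
\frac{d}{dx}\Big[{\cal U}(L,x)\,(1-X)\,{\cal U}_d(x,0)\Big]
=-\,{\cal U}(L,x)\big[X'+iV(WX-XW_d)\big]\,{\cal U}_d(x,0).
\end{equation}
Integrating, with the density jumps included in $X'$, gives the exact relation
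\begin{equation}
{\cal U}-{\cal U}_d=\int dx\;{\cal U}(L,x)\big[X'+iV(WX-XW_d)\big]\,{\cal U}_d(x,0).
\label{rem}
\end{equation}
The Earth's profile consists of a few monotonic pieces, so the right side is $O(\epsilon(1+\tau))$. At order $\epsilon^0$, each group therefore evolves on its own with the Hamiltonian $VK_k$, where
\begin{equation}
K_k=u_ku_k^\dagger+r\,\Pi_kQ\Pi_k .
\end{equation}
In the mantle $r\simeq0.51$ is constant, and the evolution is $e^{-iK_k\tau}$ for any density profile. It is independent of the energy. Two general consequences follow.

First, the $\nu_e$ probability of group $k$ is the expectation value of $u_ku_k^\dagger$. It is independent of $\tau$ for all incoming states if and only if $[K_k,u_ku_k^\dagger]=0$. Thus \emph{an unsuppressed Earth effect is possible if and only if some $u_k$ is not an eigenvector of $\Pi_kQ\Pi_k$}. For diagonal mixing $Qu_k=0$, and there is none.

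Second, the expectation value of each $K_k$ is conserved. For an incoherent mixture of the groups their sum is $P_{ee}+rP_{es}$. Writing $\Delta$ for night minus day, at order $\epsilon^0$ we obtain the sum rule
\begin{equation}
\Delta P_{ee}=r\,\Delta P_{\rm act}\le r\,P^D_{es},\qquad P_{\rm act}=1-P_{es},
\label{sum}
\end{equation}
where the inequality uses $P_{\rm act}\le1$ at night. Any $\nu_e$ excess of this kind comes with an excess of the total active flux about twice as large. It also requires a sterile flux by day.

\subsubsection{Night-time probabilities}
We return to the model of Eq.~(\ref{lag}). In the mantle the traceless part of Eq.~(\ref{K}) is $\frac\kappa2\,{\bf n}\cdot\boldsymbol\sigma$, with
\begin{equation}
{\bf n}=(\sin2\varphi,\,0,\,-\cos2\varphi),\qquad
\kappa\sin2\varphi=\bar r\sin2\xi,\qquad \kappa\cos2\varphi=\bar r\cos2\xi-p_2 .
\end{equation}
For small $\xi$, $\kappa\simeq0.21$ and $\varphi\simeq2.4\,\xi$. The vector ${\bf b}$ rotates about ${\bf n}$ by the angle $\kappa\tau$, so its third component changes by
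\begin{equation}
({\bf n}\times{\bf b})_z\sin\kappa\tau+\big[n_z({\bf n}\cdot{\bf b})-b_z\big](1-\cos\kappa\tau).
\end{equation}
Hence $D$ changes to $D+G$, where, to all orders in $\xi$,
\begin{equation}
G=\tfrac12\sin2\varphi\,\Big[\,b_y\sin\kappa\tau-(b_x\cos2\varphi+b_z\sin2\varphi)(1-\cos\kappa\tau)\Big].
\label{G}
\end{equation}
A path through the core is described by three such rotations, with the core value of $r$ in the middle one.

It remains to restore the ordinary regeneration, which is contained in Eq.~(\ref{rem}). Fix the incoming state in the basis $|1\rangle,|\pm\rangle,|3\rangle$. At $\xi=0$ the state $|-\rangle$ decouples and the other three evolve exactly as in the three-flavor theory. The $\nu_e$ probabilities of $|1\rangle$ and $|+\rangle$ become $p_1-f$ and $p_2+f$, where $f$ is the standard regeneration factor of the actual profile and the tiny change for $|3\rangle$ is neglected. At $\xi=0$, Eq.~(\ref{rem}) thus adds $f(w_2D-w_1)$ to $P_{ee}$ and nothing to $P_{es}$.

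Next, $H_0$ does not depend on $\xi$, so $\|\partial_\xi{\cal U}\|\le\int V\|\partial_\xi W\|\,dx=O(\tau)$, and likewise for ${\cal U}_d$. Differentiating Eq.~(\ref{rem}) shows that its contribution departs from the value at $\xi=0$ by $O(\xi\epsilon(1+\tau)^2)$.\footnote{This bound is generous. The part that accumulates along the path is the second-order shift $K\to K+(2EV/\Delta m^2_{21})\,\Pi_2W|1\rangle\langle1|W\Pi_2$. At 10 MeV it changes $\kappa$ by about $-0.008$, and $G$ by a few percent of itself.} Together with Eq.~(\ref{sum}), this gives our main result for mantle paths:
\begin{eqnarray}
P^N_{ee}-P^D_{ee}&=&f\,(w_2D-w_1)+w_2p_2\,G+O(\xi\epsilon),\nonumber\\
P^N_{es}-P^D_{es}&=&-\,w_2p_2\,G/r+O(\xi\epsilon).
\label{night}
\end{eqnarray}
When the fast oscillations are averaged, $f$ takes the known first-order value~\cite{BOS}
\begin{equation}
f=2p_1p_2\,\frac{2EV_d}{\Delta m^2_{21}},
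\label{f}
\end{equation}
where $V_d$ is the potential near the detector.

\subsection{The spectrum and the day-night asymmetry}
At a given neutrino energy the event rate is proportional to $R=(1-q)P_{ee}+qP_{\rm act}$. Here $q=0$ for charged currents, and $q\simeq0.16$ for elastic scattering of $^8$B neutrinos. By Eq.~(\ref{night}), the asymmetry $A=(R^N-R^D)/R^D$ is
\begin{equation}
A=\frac{(1-q)\,f\,(w_2D-w_1)+(1-q+q/r)\,w_2p_2\,G}{R^D}.
\label{A}
\end{equation}
There are three cases.
\begin{itemize}
\item \emph{Diagonal mixing.} For any number of pairs, $Q$ commutes with the Hamiltonian in the Earth. Only the active fraction $D_k$ of each group takes part in regeneration. With $g_k=q+(1-q)p_k$,
\begin{equation}
A=\frac{(1-q)f\,(w_2D_2-w_1D_1)}{\sum_kg_kw_kD_k},
\end{equation}
and therefore
\begin{equation}
\frac{\partial A}{\partial D_2}=\frac{(1-q)f\,w_2\big[(g_1+g_2)w_1D_1+g_3w_3D_3\big]}{\big(\sum_kg_kw_kD_k\big)^2}>0
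\end{equation}
for $f>0$. Depleting $\nu_2$ lowers the asymmetry, whatever the splitting and mixing of the pair. In the scenario of Ref.~\cite{Ahn} nothing compensates for this. There $1-D_1<2\times10^{-5}$ above 5 MeV, and $\nu_3$ carries only $1\%$ of the rate. That scenario cannot account for (ii).

\item \emph{Off-diagonal mixing without a splitting.} For $\Delta m^2_2=0$ we have ${\bf b}={\bf b}_\odot$, and Eq.~(\ref{G}) becomes
\begin{equation}
G=-\tfrac12\sin2\varphi\,\sin(2\varphi+2\varphi_\odot)\,(1-\cos\kappa\tau).
\end{equation}
For small $\xi$ this is quadratic and negative, so (ii) is again not explained. It does make an exactly degenerate pair visible. With the inputs given below, $|\xi|\simeq0.06$ would erase the asymmetry at 10 MeV.

\item \emph{Off-diagonal mixing with a splitting.} Now the coherence built up in vacuum enters Eq.~(\ref{G}). Take the CP-conserving phase $\zeta=\pi$. At $\xi=0$, Eq.~(\ref{b}) gives $b_y=\sin2\vartheta\sin2\chi$ and $b_x=-\sin2\vartheta\cos2\vartheta\,(1-\cos2\chi)$. Hence
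\begin{equation}
G=\frac{r\,\xi\sin2\vartheta}{r-p_2}\Big[\sin2\chi\,\sin\kappa\tau+\cos2\vartheta\,(1-\cos2\chi)(1-\cos\kappa\tau)\Big]+O(\xi^2).
\label{lin}
\end{equation}
Mantle chords are shorter than $1.07\times10^4$ km and have densities below $5.6\,{\rm g/cm^3}$~\cite{PREM}, so $\kappa\tau<2.5$. For $\xi>0$ and $0<\vartheta\le\pi/4$, \emph{the linear term is therefore positive on every mantle path and at every energy with $0<\chi<\pi/2$}. This includes all $E>4$ MeV when $0<\Delta m^2_2\le3.3\times10^{-11}\,{\rm eV}^2$. The spectrum is controlled by $\Delta m^2_2$ and $\vartheta$, and the additional night excess can be adjusted separately through $\xi$.
\end{itemize}

To show the size of the effect we take $\zeta=\pi$ and $\xi=0.015$, that is, $\alpha=0.010$, at two points:
\begin{equation}
\begin{aligned}
{\rm I}:&\quad\Delta m^2_2=1.5\times10^{-11}\,{\rm eV}^2,\quad\sin2\vartheta=1;\\
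{\rm II}:&\quad\Delta m^2_2=3.3\times10^{-11}\,{\rm eV}^2,\quad\sin2\vartheta=0.35,\quad\cos2\vartheta>0 .
\end{aligned}
\end{equation}
Point I is the solution of Ref.~\cite{AF} with the new angle added. We use $\Delta m^2_{21}=7.45\times10^{-5}\,{\rm eV}^2$, $\sin^2\theta_{12}=0.304$ and $\sin^2\theta_{13}=0.0224$~\cite{nufit}. We set $V_0=6.52\times10^{-12}$ eV, the production density of Ref.~\cite{Ahn}, and $V_d=1.1\times10^{-13}$ eV. As a simple model of the mantle sample, $\tau$ is taken to be uniform on $[0,10]$. Then
\begin{equation}
2\varphi=0.0718,\quad2\varphi_\odot=0.0101,\quad\kappa=0.213,\quad
\langle\sin\kappa\tau\rangle=0.719,\quad\langle1-\cos\kappa\tau\rangle=0.602 .
\end{equation}
Direct substitution in Eqs.~(\ref{b}), (\ref{w}), (\ref{day}), (\ref{G}), (\ref{f}) and (\ref{A}) gives Tables~\ref{t1} and \ref{t2}.

\begin{table}[h]
\caption{\label{t1}Intermediate quantities at the reactor value of $\Delta m^2_{21}$. Here $w_1=0.9776-w_2$.}
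\begin{ruledtabular}
\begin{tabular}{ccccccccc}
&&&\multicolumn{3}{c}{Point I}&\multicolumn{3}{c}{Point II}\\
$E$ [MeV]&$w_2$&$10^3f$&$D$&$P^D_{es}$&$10^2\langle G\rangle$&$D$&$P^D_{es}$&$10^2\langle G\rangle$\\ \hline
5&0.709&5.97&0.710&0.206&2.25&0.887&0.074&1.72\\
7&0.811&8.36&0.844&0.127&1.74&0.924&0.057&1.63\\
10&0.890&11.94&0.921&0.070&1.24&0.957&0.036&1.21\\
13&0.926&15.53&0.953&0.044&0.93&0.973&0.023&0.90
\end{tabular}
\end{ruledtabular}
\end{table}

\begin{table}[h]
\caption{\label{t2}Daytime survival probability and elastic-scattering asymmetry. The second row uses $\Delta m^2_{21}=6.10\times10^{-5}\,{\rm eV}^2$, and all others the reactor value. The third row is point I with $\xi=0$.}
\begin{ruledtabular}
\begin{tabular}{lcccccccc}
&\multicolumn{4}{c}{$P^D_{ee}$}&\multicolumn{4}{c}{$A$ [\%]}\\
$E$ [MeV]&5&7&10&13&5&7&10&13\\ \hline
$3\nu$, reactor&0.394&0.355&0.325&0.311&0.45&0.99&1.86&2.71\\
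$3\nu$, solar&0.370&0.336&0.314&0.304&0.74&1.44&2.49&3.48\\
Diagonal&0.333&0.317&0.304&0.298&0.29&0.89&1.82&2.68\\
Point I&0.333&0.317&0.304&0.298&1.64&2.09&2.75&3.42\\
Point II&0.370&0.337&0.313&0.304&1.30&1.99&2.72&3.39
\end{tabular}
\end{ruledtabular}
\end{table}

The diagonal scenario flattens the spectrum but has the smallest asymmetry in Table~\ref{t2}. Point I keeps its spectrum and raises the asymmetry at 10 MeV by $0.9$ percentage points, which is about the excess seen by SK. Point II raises it by nearly the same amount. It also reproduces $P^D_{ee}$ of the solar best-fit splitting to better than $10^{-3}$ at all four energies. Both features that pull $\Delta m^2_{21}$ down are thus obtained at the reactor value.

The two points have different costs. At point I the phase-averaged $pp$ survival probability is lowered by $\frac12w_2p_2\simeq0.05$, as in the diagonal scenario, so it is exposed to gallium and $pp$ measurements. At point II the same loss is only $0.006$, and $1-D<0.13$ at all energies. Its non-maximal mixing, however, requires the singular values of $\mu$ to agree to about $2\times10^{-7}$ or better, for which we offer no symmetry. At point II the active $^8$B flux is reduced by $2$ to $7\%$, within the $12\%$ solar-model uncertainty adopted in Ref.~\cite{AF}. For the $^7$Be line, with $w_2\simeq0.36$ and $q\simeq0.21$, Eq.~(\ref{A}) gives asymmetries of about $0.1\%$ (I) and $0.4\%$ (II). Both agree with the Borexino value $(0.1\pm1.2\pm0.7)\%$~\cite{Bor}.

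The tables are evaluations of the formulas, not a fit. They use one production density and an idealized mantle sample, and are not folded with a detector response. They omit core paths, on which $G$ can have either sign. A moderate change in the night average can be absorbed in $\xi$, but the gain in $\chi^2$ requires an analysis of the SK energy and zenith distributions, which we have not made. Cosmological constraints are not studied here either.

\section{Conclusion}
We have extended the pseudo-Dirac treatment of solar neutrinos to off-diagonal active-sterile mixing, with the matter effects of both the Sun and the Earth. When the mixing is diagonal, the depletion of $\nu_2$ that flattens the $^8$B spectrum always lowers the day-night asymmetry. Otherwise the Earth can rotate the nearly degenerate states into one another and recover part of the sterile flux. The resulting term, Eq.~(\ref{G}), is linear in the new angle and is not suppressed by $2EV/\Delta m^2_{21}$. An angle of $0.01$ suffices to give both a flatter spectrum and a larger asymmetry at the $\Delta m^2_{21}$ measured by reactors, without new interactions.

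The mechanism can be told apart from a smaller $\Delta m^2_{21}$ and from non-standard matter potentials among the active neutrinos. Its contribution to the asymmetry follows the column density of the path and stays near $1\%$ down to 5 MeV. By Eq.~(\ref{sum}), it also makes the neutral-current rate larger at night, by about $0.7\%$ at 10 MeV, which no purely active oscillation can do. Measurements of the energy and zenith dependence at Hyper-Kamiokande, DUNE and JUNO can test the first of these predictions.

\end{document}
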